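# A short proof of duality for Hodge–Witt sheaves with modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Rülling proved that de Rham–Witt forms with poles bounded by a possibly non-reduced normal crossing divisor $D$ are Grothendieck dual to forms vanishing along $D$. We show that a form $a$ has poles bounded by $D=\operatorname{div}(f)$ exactly when all the forms $[f]F^sa$ and $[f]F^sda$ are regular. This formula reduces their theorem to linear algebra on monomials.

## 1. Introduction

### The theorem

Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a smooth separated $k$-scheme of finite type and pure dimension $N$. Let $D=\sum r_iH_i$ be an effective divisor whose support has simple normal crossings, with distinct components $H_i$. Put $U=X\setminus D$. A *meromorphic form* is a local section of the direct image of $W_n\Omega_U$ on $X$. It is *regular* if it lies in $W_n\Omega_X$.

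The forms with zeros along $D$ are
$$W_n\Omega^q_{(X,-D)}=\ker\Big(W_n\Omega^q_X\to\bigoplus_iW_n\Omega^q_{r_iH_i}\Big).$$

To define poles, blow up $X\times X$ in the diagonally embedded $D$, and remove the strict transforms of $D\times X$ and $X\times D$. The result is the Abbes–Saito dilatation $Y\supset U\times U$, with projections $\mathrm{pr}_1,\mathrm{pr}_2:Y\to X$. Put $\delta=\mathrm{pr}_2^*-\mathrm{pr}_1^*$ and
$$\mathrm{AS}^q_n=\{\text{meromorphic $q$-forms } a:\ \delta a\text{ is regular on }Y\}.$$
For $q\ge1$ one sets $W_n\Omega^q_{(X,D)}=\mathrm{AS}_n^q$. For $q=0$, Ren and Rülling use instead the sheaf defined by their filtration $\mathrm{Fil}^p$, recalled in §6.

**Theorem A** ([RR, Theorems 1 and 9.3]). *For all $n\ge1$ and $q\ge0$, multiplication induces isomorphisms*
$$W_n\Omega^q_{(X,D)}\xrightarrow{\ \sim\ }R\mathcal Hom_{W_n\mathcal O_X}\big(W_n\Omega^{N-q}_{(X,-D)},W_n\Omega^N_X\big),$$
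$$W_n\Omega^{N-q}_{(X,-D)}\xrightarrow{\ \sim\ }R\mathcal Hom_{W_n\mathcal O_X}\big(W_n\Omega^{q}_{(X,D)},W_n\Omega^N_X\big).$$

### Previous work

The case $D=0$ is due to Ekedahl [Ek], and the case of reduced $D$ to Hyodo [Hy] and Nakkajima [Na]. Rülling and Saito computed $\mathrm{AS}^q_1$ [RS, Theorem 6.6].

To my knowledge, the only proof of the general case is the one in §§2–6, 8 and 9 of [RR]. It first proves that $\mathrm{Fil}^p$ defines a conductor, and then compares this filtration with the dilatation by analysing its graded pieces. Next it develops twisted higher Cartier operators, separately for poles and for zeros. Finally it runs Ekedahl's dévissage.

Krishna and Majumder [KM] recently proved an analogous duality for a different, logarithmic filtration, also by dévissage to Cartier subquotients. Their theorem concerns different sheaves from those in Theorem A.

### What is new

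Let $f$ be a local equation of $D$. Define a sheaf of meromorphic forms by
$$\boxed{\ \mathcal P_n=\{a:\ [f]F^sa\ \text{ and }\ [f]F^sda\ \text{ are regular for }0\le s<n\}.\ }\tag{1}$$

**Theorem B.**

1. *For all $q\ge0$, the sheaf $\mathcal P^q_n$ is coherent, and Theorem A holds with $\mathcal P_n^q$ in place of $W_n\Omega^q_{(X,D)}$.*
2. *For $q\ge1$ we have $\mathcal P_n^q=\mathrm{AS}_n^q$.*
3. *For all $q\ge0$, the sheaf $\mathcal P^q_n$ is the one defined by $\mathrm{Fil}^p$.*
4. *For $q\ge1$, it is also the motivic modulus sheaf $\underline\omega^{\mathbf{CI}}W_n\Omega^q_{(X,D)}$.*

Parts 1 and 2 give [RR, Theorem 1]. Parts 3 and 4 add the case $q=0$ and the other two definitions of poles used in [RR].

Formula (1) and the proof are new. The formula explains why poles and zeros match. The forms vanishing on $D$ are the sums of forms $V^s([f]b)$ and $dV^s([f]b)$. Under the residue pairing, $F$ is adjoint to $V$, and $d$ is self-adjoint up to sign. So (1) is the transpose of the description of the zeros.

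Parts 1–3 use only four classical facts about the de Rham–Witt complex, (F1)–(F4) below. They need no Cartier operators, transfers or conductor axioms. They do not assume Ekedahl's duality of sheaves, which is reproved as the case $D=0$. No result of [RR] is used.

Some ideas are borrowed. Formula (1) is modelled on the description of the Brylinski–Kato filtration of Witt vectors recalled in [RR, 2.3]. The induction on $n$ in Proposition 7 follows the pattern of [RR, Theorem 5.4]. The basis in §3 is a variant of those in [Il, I.2] and [LZ].

## 2. Formal properties

Write $W_n\Omega=\bigoplus_qW_n\Omega^q$ and $W_0\Omega=0$. We use freely the relations
$$FV=p,\quad FdV=d,\quad dF=pFd,\quad Vd=p\,dV,\quad aV(b)=V(F(a)b),\quad Fd[x]=[x]^{p-1}d[x].$$
The map $\underline p:W_{n-1}\Omega\to W_n\Omega$ is "lift and multiply by $p$". It commutes with $F$, $V$, $d$, pullbacks, and multiplication by Teichmüller lifts. Put $\Phi=(F^{n-1},F^{n-1}d)$.

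**(F1)** [Il, I.3.9] On a smooth scheme, $W_n\Omega^q$ is a successive extension of vector bundles. Hence restriction to a dense open subset is injective, and a form that is regular in codimension one is regular.

**(F2)** [Il, I.3.4, I.3.11], [Ek, (0.6.3)] On a smooth scheme, the sequence
$$0\to W_{n-1}\Omega\xrightarrow{\ \underline p\ }W_n\Omega\xrightarrow{\ \Phi\ }\Omega\oplus\Omega$$
is exact. In particular, a meromorphic form $a$ is regular if and only if $\underline pa$ is.

**(F3)** [Il, 0.1.5.8, I.1.14] Let $A\to B$ be an étale map of $k$-algebras. Then $W_nA\to W_nB$ is étale, the squares formed with $F$ and with restriction are cocartesian, and $W_n\Omega_B=W_nB\otimes_{W_nA}W_n\Omega_A$.

The fourth fact is stated in §3. The following lemma is well known.

**Lemma 1.** *For a $k$-algebra $B$ and $f\in B$, the kernel of $W_n\Omega_B\to W_n\Omega_{B/f}$ is*
$$K_n(B,f)=\sum_{s=0}^{n-1}\Big(V^s\big([f]W_{n-s}\Omega_B\big)+dV^s\big([f]W_{n-s}\Omega_B\big)\Big).$$

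*Proof.* These groups lie in the kernel and are stable under $d$, $V$ and restriction. They are ideals, because
$$\begin{aligned}a\,V^s([f]b)&=V^s([f]F^s(a)\,b),\\ \pm\, a\,dV^s([f]b)&=dV^s([f]F^s(a)\,b)-V^s([f]F^s(da)\,b).\end{aligned}\tag{2}$$
The degree zero part of $K_n(B,f)$ is $W_n(fB)$. So the quotients $W_n\Omega_B/K_n(B,f)$ form a de Rham $V$-pro-complex over $B/f$. The universal property [Il, I.1.3] gives an inverse to their map onto $W_n\Omega_{B/f}$. ∎

Formula (1) makes sense for any effective Cartier divisor on a smooth scheme, and does not depend on the choice of $f$. When necessary we write $\mathcal P_n(X,D)$, or $\mathcal P_n(B,f)$ for the sections over $\operatorname{Spec}B$. Clearly $\mathcal P_n$ increases with $D$. It is also preserved by pullback, whenever the pullback of $D$ is a divisor.

**Lemma 2.**

(a) *$\mathcal P_n$ is a $W_n\Omega_X$-module containing $W_n\Omega_X$. The system $(\mathcal P_n)_n$ is stable under $d$ and $V$. Moreover, $\underline pa\in\mathcal P_n$ if and only if $a\in\mathcal P_{n-1}$.*

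(b) *If $a\in\mathcal P_n$ and $c$ is a regular form with $c|_D=0$, then $ac$ is regular.*

*Proof.* The module property is the Leibniz rule, and stability under $d$ is clear. The assertion about $\underline p$ follows from (F2). For $Va$, the conditions with $s\ge1$ follow from $FV=p$ and $FdV=d$. Those with $s=0$ follow from
$$[f]Va=V([f]^pa),\qquad [f]dVa=d([f]Va)-V([f]^{p-1}d[f]\,a).$$
Part (b) follows from Lemma 1 and (2). ∎

**Base change.** Let $\mathcal P'_n\supset\mathcal P_n$ be the module of meromorphic forms $a$ such that $f\Phi(a)$ is regular. For $A$ smooth and $A\to B$ étale, we have
$$\mathcal P_n(B,f)=W_nB\otimes_{W_nA}\mathcal P_n(A,f),\tag{3}$$
and likewise for $\mathcal P'_n$.

To see this, let $W_{2n}A$ act on $W_\ell\Omega$, for $\ell\le n$, through $F^{2n-\ell}$. Then $F$ is linear, and so is $d$, because $dF^n=p^nFd\circ F^{n-1}/p^{n-1}$ is shorthand for the relation $dF^n=p^nF^nd$, whose right side vanishes in these levels. Thus $\mathcal P_n$ and $\mathcal P'_n$ are kernels of linear maps to sums of modules $W_\ell\Omega_{A[1/f]}/W_\ell\Omega_A$. Now (F3) and flatness give (3).

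The sheaf $W_n\Omega_{(X,-D)}$ also commutes with étale base change, by (F3). Locally, $X$ is étale over affine space and $D$ is cut out by a monomial. We turn to this model.

## 3. The monomial model

Put
$$A=k[t_1,\dots,t_N],\qquad f=t_1^{r_1}\cdots t_N^{r_N}\quad(r_i\ge0),$$
$$A_i=A[1/t_j:j\ne i],\qquad M=W_n\Omega_{k[t_1^{\pm1},\dots,t_N^{\pm1}]}.$$

### Integral forms

Let $W=W(k)$, with Frobenius $\sigma$, and let $\Lambda$ be the exterior algebra over $W$ on $e_1,\dots,e_N$. A *weight* is a vector $w\in\mathbb Z[1/p]^N$, which we identify with $\sum w_ie_i\in\Lambda[1/p]$. The algebra of integral forms is
$$E=\bigoplus_wt^wE_w,\qquad E_w=\{x\in\Lambda:\ w\wedge x\in\Lambda\},$$
with operators
$$d(t^wx)=t^w\,w\wedge x,\qquad F(t^wx)=t^{pw}\sigma(x),\qquad V=pF^{-1}.$$
Define a projector $\pi_i$ on $E$ as follows. It is the identity in weights with $w_i>0$, it is zero in weights with $w_i<0$, and it sets $e_i=0$ in weights with $w_i=0$.

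**(F4)** (Deligne–Illusie; [Il, I.2.5, I.1.9.2]) We have $M=E/(V^nE+dV^nE)$, compatibly with products, $F$, $V$ and $d$. Here $[t_i]=t_i$ and $d\log[t_i]=e_i$. If the variables $t_i$, $i\in I$, are not inverted, the same holds with $E$ replaced by $\bigcap_{i\in I}\pi_iE$.

The projectors commute with each other and with $V$ and $d$. Hence they act on $M$, and
$$W_n\Omega_{A_i}=\pi_iM,\qquad W_n\Omega_A=\bigcap_i\pi_iM.$$
Also, $\pi_i$ commutes with multiplication by $[t_j]$ for $j\ne i$.

Consider the following submodules of $M$:
$$P=\mathcal P_n(A,f),\quad Z=\bigcap_iK_n(A,t_i^{r_i}),\quad P_i=\mathcal P_n(A_i,t_i^{r_i}),\quad Z_i=K_n(A_i,t_i^{r_i}).$$
By Lemma 1, $Z$ is the module of forms with zeros along $D$. All four modules are graded by degree and by weight. We have
$$P=\bigcap_iP_i,\qquad Z=\bigcap_iZ_i.\tag{4}$$
The first equality is clear. For the second, note that $\prod_{j\ne i}\pi_j$ maps $Z_i$ into $K_n(A,t_i^{r_i})$ and fixes $W_n\Omega_A\supset\bigcap_jZ_j$.

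### A basis and a pairing

For a weight $w$, let $u\ge0$ be the least integer such that $m=p^uw$ lies in $\mathbb Z^N$. The *basic forms* of weight $w$ are
$$b=d^\varepsilon V^u\big([t]^me_J\big),\qquad e_J=\bigwedge_{j\in J}e_j,$$
where $\varepsilon$ and $J\subset\{1,\dots,N\}$ range as follows.

- **Type I:** $m\in p\mathbb Z^N$, so that $u=0$. Take $\varepsilon=0$ and any $J$.
- **Type II:** $m\notin p\mathbb Z^N$. Let $h$ be the least index with $p\nmid m_h$. Take $\varepsilon\in\{0,1\}$ and any $J$ with $h\notin J$.

For $a,c\in M$, let $\langle a,c\rangle\in W_n(k)$ be the coefficient of $t^0e_1\cdots e_N$ in $ac$.

**Lemma 3.**

(a) *The weight space $M_w$ is zero if $u\ge n$. Otherwise it is free over $W_{n-u}(k)$ on the basic forms.*

(b) *The pairing $M_w\times M_{-w}\to W_n(k)$ is perfect.*

(c) *The module $W_n\Omega_{A_i}$ is spanned by the basic forms with $w_i>0$, together with those with $w_i=0$ and $i\notin J$. It is its own orthogonal.*

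*Proof.* In type I we have $E_w=\Lambda$, and $V^nE+dV^nE$ is $p^n\Lambda$ in weight $w$. So (a) and (b) are clear.

In type II, let $\Lambda'$ be the exterior algebra on the $e_j$ with $j\ne h$. Then $\Lambda=\Lambda'\oplus m\wedge\Lambda'$, and $m\wedge$ is injective on $\Lambda'/p$. Hence
$$E_w=p^u\Lambda'\oplus m\wedge\Lambda'.$$
The basic forms are $t^wp^ue_J$ and $t^w\,m\wedge e_J$, so they are a basis of $t^wE_w$. If $u\ge n$, they vanish in $M$. If $u<n$, the weight $w$ part of $V^nE+dV^nE$ is
$$p^n\Lambda+p^{n-u}m\wedge\Lambda=p^{n-u}E_w.$$
This proves (a).

A basic form of weight $w$ pairs nontrivially with exactly one basic form of weight $-w$: the one with the other value of $\varepsilon$, and with $J$ replaced by its complement in $\{1,\dots,N\}\setminus\{h\}$. The value is $\pm p^um_h$. This proves (b).

If $w_i=0$, then $\pi_i$ fixes the basic forms with $i\notin J$ and kills the others. This gives the spanning set in (c). Of two basic forms that pair nontrivially, exactly one belongs to this set. So its span is its own orthogonal. ∎

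**Lemma 4.** *We have $Z_i^\perp=P_i$ and $P_i^\perp=Z_i$.*

*Proof.* Put $g=[t_i]^{r_i}$. Since $d$ vanishes in weight zero, (2) gives
$$\langle a,V^s(gc)\rangle=V^s\langle gF^sa,c\rangle,\qquad\langle a,dV^s(gc)\rangle=\pm V^s\langle gF^sda,c\rangle.$$
The map $V^s:W_{n-s}(k)\to W_n(k)$ is injective. So $a\perp Z_i$ if and only if $gF^sa$ and $gF^sda$ are orthogonal to $W_{n-s}\Omega_{A_i}$ for all $s$. By Lemma 3(c), this says that $a\in P_i$. The second equality follows from the first by Lemma 3(b), since the weight spaces have finite length. ∎

### The poles in this basis

Call a basic form *$(\ell,i)$-admissible* if
$$p^{\ell-1}w_i>-r_i,\qquad\text{or}\qquad p^{\ell-1}w_i=-r_i,\ \ p\mid m_i,\ \ i\notin J.$$
This condition is preserved when $\ell$ decreases.

**Lemma 5.** *The $W$-module $P_i$ is spanned by the forms $p^{n-\ell}b$, where $u<\ell\le n$ and $b$ is an $(\ell,i)$-admissible basic form.*

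*Proof.* For $r_i=0$ this is Lemma 3(c). Let $r_i>0$. We use induction on $n$, and fix a weight $w$ with $u<n$.

*Case $p^{n-1}w_i>-r_i$.* Then $p^sw_i+r_i>0$ for all $s<n$. So $M_w\subset P_i$, as claimed.

*Case $p^{n-1}w_i<-r_i$.* No basic form of weight $w$ is $(n,i)$-admissible. The condition with $s=n-1$ in (1) says that $\Phi(a)=0$, so $a$ is in the image of $\underline p$ by (F2). Apply Lemma 2(a) and induction.

*Case $p^{n-1}w_i=-r_i$.* The conditions with $s<n-1$ hold automatically. The remaining condition is $\iota\Phi(a)=0$, where $\iota$ is the contraction dual to $e_i$. It holds on $pM_w$, and all basic forms of weight $w$ are $(\ell,i)$-admissible for $\ell<n$. So we may compute modulo $p$. We omit the factor $t^{p^{n-1}w}$ and the twist $\sigma^{n-1}$ from $\Phi$.

In type I we have $\Phi(t^wx)=(x,0)$, and the condition is $\iota x=0$.

In type II, write $a=t^w(p^ux+m\wedge x')$ with $x,x'\in\Lambda'$. Then
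$$\Phi(a)=(p^ux+m\wedge x',\ m\wedge x).$$
If $p\mid m_i$, then $\iota$ anticommutes with $m\wedge$ modulo $p$, and the condition is $\iota x=\iota x'=0$. If $p\nmid m_i$, the identity $m\wedge\iota(m\wedge z)=m_i\,m\wedge z$ forces first $x=0$ and then $x'=0$.

In each case, the solutions modulo $p$ are spanned by the $(n,i)$-admissible basic forms. ∎

## 4. Duality: proof of Theorem B(1)

The statement is local and compatible with flat base change. By (3), it suffices to treat the monomial model. Let $S=W_n(k)[y_1,\dots,y_N]$ act on $M$ through $y_i\mapsto[t_i]^{p^n}$.

**Step 1: vanishing of Ext.** Call an $S$-module *good* if it is a finite successive extension of copies of $k[y]=S/p$. Since $W_n(k)$ is self-injective, $R\operatorname{Hom}_S(k[y],S)\cong k[y]$. So if $Q$ is good, then $\operatorname{Ext}^{>0}_S(Q,S)=0$ and $\operatorname{Hom}_S(Q,S)$ is good.

We claim that $P^q$ is good. Since $dy_i=0$, multiplication by $y^\alpha$, for $\alpha\in\mathbb Z^N$, permutes the basic forms. It replaces $w$ by $w+p^n\alpha$, and preserves $u$, $\varepsilon$, $J$ and $m\bmod p$. There are finitely many orbits with $u<n$.

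By (4) and Lemma 5, the quotient
$$(P^q\cap p^{n-\ell}M)/(P^q\cap p^{n-\ell+1}M)\qquad(1\le\ell\le n)$$
has a $k$-basis consisting of the forms $p^{n-\ell}b$ of degree $q$, where $u<\ell$ and $b$ is $(\ell,i)$-admissible for every $i$. On an orbit $\{y^\alpha b\}$, being $(\ell,i)$-admissible is a lower bound on $\alpha_i$. So each orbit with $u<\ell$ contributes one copy of $k[y]$. This proves the claim, and also coherence.

**Step 2: the dual over $S$.** Put $S'=S[y_1^{-1},\dots,y_N^{-1}]$ and $S_+=y_1\cdots y_NS\cong S$. Define an $S'$-linear map
$$\tau:M\to S',\qquad\tau(c)=\sum_{\alpha\in\mathbb Z^N}\langle c,y^{-\alpha}\rangle\,y^\alpha.$$
The module $M$ is the finite direct sum of the modules $S'\otimes_{W_n(k)}M_w$, where $w$ runs through representatives of $p^{1-n}\mathbb Z^N/p^n\mathbb Z^N$. By Lemma 3(b), the pairing $\tau(ac)$ therefore identifies $M$ with $\operatorname{Hom}_{S'}(M,S')$.

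Let $Q$ be $P$ or $Z$, and let $Q_i$ be $P_i$ or $Z_i$ accordingly. A large power of $y_j$ carries any given element of $M$ into $Q_j$. So (4) gives
$$Q\otimes_SS'=M,\qquad Q[1/y_j:j\ne i]=Q_i.$$
The first equality shows that $\operatorname{Hom}_S(Q,S_+)=\{a\in M:\tau(aQ)\subset S_+\}$. This condition says that $a\perp y^{-\alpha}Q$ whenever some $\alpha_i\le0$. By the second equality, it says that $a\perp Q_i$ for every $i$. Now Lemma 4 and (4) give
$$\operatorname{Hom}_S(P^q,S_+)=Z^{N-q},\qquad\operatorname{Hom}_S(Z^{N-q},S_+)=P^q.\tag{5}$$
By Step 1, $Z^{N-q}$ is good as well. Hence (5) holds with $R\operatorname{Hom}$ in place of $\operatorname{Hom}$.

**Step 3: the dual over $W_nA$.** If all $r_i$ are zero, then $P=Z=W_n\Omega_A$. In that case Step 2 gives a $W_nA$-linear isomorphism
$$W_n\Omega_A^N\xrightarrow{\ \sim\ }R\operatorname{Hom}_S(W_nA,S_+),\qquad c\mapsto\tau(c\,\cdot\,).\tag{6}$$
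In particular, a form $c\in M^N$ is regular if and only if $\tau(c\,W_nA)\subset S_+$.

For general $r_i$, this criterion and (5) show that $P^q\cdot Z^{N-q}\subset W_n\Omega^N_A$. By (6) and adjunction, composition with $\tau$ is an isomorphism
$$R\operatorname{Hom}_{W_nA}(-,W_n\Omega_A^N)\cong R\operatorname{Hom}_S(-,S_+).$$
It carries the two multiplication maps to the isomorphisms of Step 2. ∎

## 5. The dilatation: proof of Theorem B(2)

We use the following properties of $Y$, which can be read off from the affine charts of the blow-up [RS, 2.1–2.3].

- The subscheme $D_Y=\mathrm{pr}_1^{-1}D=\mathrm{pr}_2^{-1}D$ is a Cartier divisor with complement $U\times U$. The two projections agree on $D_Y$.
- The diagonal lifts to a map $X\to Y$.
- Given étale coordinates $t_i$ on $X$, write $\mathrm{pr}_2^*t_i=t_i+fz_i$, where functions on $X$ are viewed on $Y$ through $\mathrm{pr}_1$. Then $(\mathrm{pr}_1,z):Y\to X\times\mathbb A^N$ is étale.

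The system $(\mathrm{AS}_n)_n$ is stable under $F$, $V$, $d$ and $\underline p$, because these operators commute with $\delta$.

**Proposition 6.** *We have $\mathcal P_n\subset\mathrm{AS}_n$.*

*Proof.* Since $\mathrm{pr}_1$ is smooth, the generic points of $D_Y$ lie over generic points of $D$. By (F1), we may therefore assume that $X$ is affine and étale over $\operatorname{Spec}A_1$, with $f=t_1^r$ and $r\ge1$.

The intersection $\mathcal P_n\cap\mathrm{AS}_n$ is stable under multiplication by a regular form $c$. Indeed,
$$\delta(ac)=\delta(a)\,\mathrm{pr}_2^*c+\mathrm{pr}_1^*a\,\delta(c).$$
The last term is regular by Lemma 2(b), since $\delta(c)$ vanishes on $D_Y$.

By (3) and Lemma 5, it now suffices to treat the admissible forms $\underline p^{\,n-\ell}d^\varepsilon V^u([t]^me_J)$. For this it is enough to treat $[t]^me_J\in W_\nu\Omega$, where $\nu=\ell-u$. As $t_2,\dots,t_N$ are units, this form is a regular form times one of the following elements of $W_\nu\Omega$:
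$$\begin{aligned}&[t_1]^\mu\quad\text{or}\quad[t_1]^\mu\,d\log[t_1],&&\text{with }p^{\nu-1}\mu>-r;\\ &[t_1]^\mu,&&\text{with }p^{\nu-1}\mu=-r\text{ and }p\mid\mu.\end{aligned}\tag{7}$$
These elements lie in $\mathcal P_\nu$, directly from (1). It remains to show that they lie in $\mathrm{AS}_\nu$.

The function $\theta=\mathrm{pr}_2^*t_1/t_1=1+t_1^{r-1}z_1$ is a unit on $Y$. So $\delta(d\log[t_1])=d\log[\theta]$ is regular. This settles the case $\mu\ge0$.

Let $\mu<0$. Then
$$\delta([t_1]^\mu)=[t_1]^\mu\big([\theta^\mu]-1\big).$$
All Witt components of $[\theta^\mu]-1$ are divisible by $t_1^{r-1}$. In the second line of (7) they are divisible by $t_1^{p(r-1)}$, and hence by $t_1^r$, because $r\ge p$ there. Multiplication by $[t_1]^\mu$ multiplies the $i$-th component by $t_1^{p^i\mu}$, where $0\le i\le\nu-1$. So $\delta([t_1]^\mu)$ is regular in both cases.

Finally, suppose that $p^{\nu-1}\mu>-r$, and write $\mu=p^c\mu_0$ with $p\nmid\mu_0$. By what we just proved, $[t_1]^{\mu_0}\in\mathrm{AS}_{\nu+c}$. Hence
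$$[t_1]^\mu\,d\log[t_1]=\mu_0^{-1}F^cd\big([t_1]^{\mu_0}\big)\in\mathrm{AS}_\nu.\qquad∎$$

**Proposition 7.** *For $q\ge1$ we have $\mathrm{AS}^q_n\subset\mathcal P^q_n$.*

*Proof.* We may assume that $X$ is affine and étale over the monomial model.

First let $a\in\mathrm{AS}^q_1$. Contract the regular form $\delta a$ with $\partial/\partial z_i$, and restrict to the diagonal. The result is $f$ times the contraction of $a$ with $\partial/\partial t_i$. As this is regular for every $i$, and $q\ge1$, the form $fa$ is regular.

Now let $a\in\mathrm{AS}^q_n$. Applying the previous paragraph to $F^{n-1}a$ and $F^{n-1}da$ gives $a\in\mathcal P'_n$. We claim that
$$\mathcal P'_n=\mathcal P_n+p\,W_n\Omega(U).\tag{8}$$
By (3), it suffices to check this on the monomial model, for an element $c\in\mathcal P_n'$ of a single weight $w$.

- If $p^{n-1}w_i<-r_i$ for some $i$, then $\Phi(c)=0$. So $c\in p\,W_n\Omega(U)$ by (F2).
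- Otherwise, $p^sw_i+r_i>0$ whenever $s<n-1$ and $r_i>0$. The conditions in (1) with $s<n-1$ then hold automatically, so $c\in\mathcal P_n$.

This proves (8). Write $a=a'+\underline pb$ with $a'\in\mathcal P^q_n$. By Proposition 6, the form $\underline p\,\delta b=\delta a-\delta a'$ is regular. By (F2), so is $\delta b$. Induction on $n$ gives $b\in\mathcal P^q_{n-1}$, and Lemma 2(a) gives $a\in\mathcal P^q_n$. ∎

This completes the proof of Theorem A for $q\ge1$.

## 6. Degree zero and the other definitions of poles

Choose a proper $k$-scheme $\overline X$ with effective Cartier divisors $D'$ and $X_\infty$ such that $X=\overline X\setminus X_\infty$ and $D'|_X=D$. Put $D_\lambda=D'+\lambda X_\infty$. The scheme $\overline X$ may be singular. Quasi-coherence of $W_{n-s}\Omega_{\overline X}$ gives the following.

**(E)** Let $a$ be a global section of $\mathcal P_n$. For $\lambda\gg0$ and local equations $\bar f$ of $D_\lambda$, all the forms $[\bar f]F^sa$ and $[\bar f]F^sda$ extend locally to sections of $W_{n-s}\Omega_{\overline X}$.

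The arguments below compare global sections. They apply equally to every separated étale $X$-scheme of finite type, so they give equalities of sheaves.

### The filtration: proof of Theorem B(3)

Let $\mathcal O_L$ be the henselization of a smooth $k$-scheme at a point of codimension one. Let $L$ be its fraction field and $v$ its valuation.

We recall [RR, Definitions 2.4 and 2.6]. One has $\mathrm{Fil}^p_0=W_n\Omega_{\mathcal O_L}$, and
$$\mathrm{Fil}^p_r=\sum_{s\ge0}p^s\big(\mathrm{fil}_{rp^s}+d\,\mathrm{fil}_{rp^s}\big)\subset W_n\Omega_L\qquad(r\ge1).$$
Here $\mathrm{fil}_r$ is the group generated by the forms
$$V^u\big([x]\,d\log[g_1]\cdots d\log[g_c]\big),\qquad x,g_i\in L^\times,$$
such that either $p^{n-1-u}v(x)>-r$, or else $p^{n-1-u}v(x)=-r$, $p^{n-u}\mid r$, and all $g_i$ are units.

Thus $\mathrm{Fil}^p_r$ is generated by the forms
$$\underline p^{\,s}d^\varepsilon V^u\big([x]\,d\log[g_1]\cdots d\log[g_c]\big),\qquad\nu=n-s-u\ge1,\tag{9}$$
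such that either $p^{\nu-1}v(x)>-r$, or else $p^{\nu-1}v(x)=-r$, $p\mid v(x)$, and all $g_i$ are units.

**Lemma 8.** *If $t_1$ is a uniformizer of $L$, then $\mathrm{Fil}^p_r=\mathcal P_n(\mathcal O_L,t_1^r)$.*

*Proof.* We may assume that $r\ge1$. For a suitable $N$, the ring $\mathcal O_L$ is a filtered colimit of étale $A_1$-algebras. So Lemma 2 and (3) apply to it.

The form in parentheses in (9) is a linear combination of the forms (7), with regular forms as coefficients. Hence (9) lies in $\mathcal P_n$, by Lemma 2(a).

Conversely, since $\mathcal O_L$ is ind-étale over $A_1$, it is generated as an $A_1$-module by $p^n$-th powers. By (F3) and Nakayama's lemma for a nilpotent ideal, the elements $[z]^{p^n}$, $z\in\mathcal O_L$, generate $W_n\mathcal O_L$ as a $W_nA_1$-module. By (3) and Lemma 5, the group $\mathcal P_n(\mathcal O_L,t_1^r)$ is therefore generated by the forms
$$[z]^{p^n}p^{n-\ell}b=\underline p^{\,n-\ell}d^\varepsilon V^u\big([z^{p^{n+u}}t^m]\,e_J\big),$$
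where $b$ is $(\ell,1)$-admissible. These are of the form (9). ∎

By definition, $a\in W_n\Omega^q(U)$ is a section of the sheaf attached to $\mathrm{Fil}^p$ if there is a $\lambda$ such that
$$\rho^*a\in\mathrm{Fil}^p_{v(\rho^*D_\lambda)}\qquad\text{for all }L\text{ and all }\rho:\operatorname{Spec}L\to U.$$
Here $\rho$ is extended to $\operatorname{Spec}\mathcal O_L\to\overline X$.

Sections of $\mathcal P_n$ satisfy this condition, by (E) and Lemma 8. Conversely, suppose that $a$ satisfies it. Taking $L$ at the generic points of $D$, we see from Lemma 8 and faithful flatness that the forms in (1) are regular in codimension one. By (F1), $a\in\mathcal P_n$. ∎

Theorem A is now proved for all $q\ge0$.

### The motivic definition: proof of Theorem B(4)

This definition involves transfers, so here we use two further general results.

- $W_n\Omega^q$ is a reciprocity sheaf. The transposed graph of a finite surjective map $\varphi$ of smooth schemes acts by the trace $\varphi_*$, which satisfies the projection formula [CR], [KSY, Corollary 3.2.5].
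- For every reciprocity sheaf, the motivic modulus sheaf is contained in the Abbes–Saito sheaf [RS, Theorem 2.6].

By the second result and Proposition 7, it remains to show that every section $a$ of $\mathcal P_n^q$ satisfies the motivic modulus condition.

Take $\lambda$ as in (E). Let $T$ be smooth and connected, and let $\Gamma$ be an integral finite correspondence from $\mathbb A^1_T$ to $U$. Let $(\varphi,\rho):C\to\mathbb P^1_T\times\overline X$ be the normalization of its closure, and assume that $\varphi^*\infty\ge\rho^*D_\lambda$. The condition to be proved is that $b=\Gamma^*a$ has the same restrictions to $0_T$ and $1_T$.

By (F1), we may shrink $T$. The generic fibre of $C\to T$ is a normal proper curve, and $k$ is perfect. So we may assume that $C$ is smooth over $k$, that $\varphi$ is finite, and that $T$ is affine and étale over a split torus. Then $b=\varphi_*\rho^*a$.

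By (E), we have $\rho^*a\in\mathcal P_n(C,\varphi^*\infty)$. If $c$ is a local regular form on $\mathbb P^1_T$ vanishing on $\infty$, then
$$bc=\varphi_*(\rho^*a\cdot\varphi^*c)$$
is regular, by Lemma 2(b). By Theorem B(1), $b$ is a global section of $\mathcal P_n(\mathbb P^1_T,\infty)$.

Every such section is pulled back from $T$. To see this, we may assume by étale base change that $T$ is a split torus. Let $t_1$ be the inverse of the standard coordinate on $\mathbb A^1$. In Lemma 5 with $r_1=1$, the number $p^{\ell-1}w_1$ is an integer multiple of $m_1$, so admissibility forces $w_1\ge0$. Regularity at $t_1^{-1}=0$ then forces $w_1=0$ and excludes $d\log[t_1]$.

Hence $b$ is pulled back from $T$, and its two restrictions agree. ∎
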